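\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\R}{\mathbf{R}}
\newcommand{\eps}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\begin{document}

\title[Infinite time blow-up and slow decay without gluing]
{A short proof of infinite time blow-up and slow decay for
the six dimensional energy-critical heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 35K58, Secondary 35B40, 35B44}
\keywords{Energy-critical heat equation, Infinite-time blow-up,
Comparison principle, Shooting method.}

\begin{abstract}
We study the energy-critical heat equation on $\R^6$
with initial data that decay like $|x|^{-2}$.
Hisa, Takahashi and Zhanpeisov used inner--outer gluing to construct solutions,
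made of a bubble and a forward self-similar solution,
which blow up in infinite time or decay more slowly than the self-similar rate.
We give a short proof of their theorem,
with an explicit range of the parameter and a smaller remainder.
The proof uses one explicit supersolution, a Liouville lemma
and shooting in one real parameter.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the Cauchy problem
\begin{equation}\label{eq:SHE}
\left\{
\begin{aligned}
	&\partial_t u = \Delta u + |u|u
	&&\mbox{ in }\R^6\times(0,\infty), \\
	&u(\cdot,0)=u_0 &&\mbox{ in }\R^6.
\end{aligned}
\right.
\end{equation}
The equation is the six dimensional case of the energy-critical heat equation
$\partial_t u=\Delta u+|u|^{4/(n-2)}u$.
Its positive radial steady states are the Aubin--Talenti bubbles
\[
	U_\lambda(x):=\lambda^{-2}U\Big(\frac{x}{\lambda}\Big),
	\quad U(y):=\Big(1+\frac{|y|^2}{24}\Big)^{-2},
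	\quad \lambda>0.
\]

Fila--King \cite{FK12} predicted how the tail of $u_0$
drives the scale of a bubble as $t\to\infty$.
Solutions with the predicted rates were constructed
in \cite{DMW20,LWZZ24,WZZ24,WZ25} by the inner--outer gluing method
of Cort\'azar--del Pino--Musso \cite{CDM20}.
For $n=6$, Harada \cite{Ha25} found growing, decaying and oscillating
solutions in $\dot H^1(\R^6)$, and Jeong--Kim \cite{JK26}
classified the radial solutions that stay bounded in this space.

Hisa--Takahashi--Zhanpeisov \cite{HTZ26} treated the tail $|x|^{-2}$,
which lies outside $\dot H^1(\R^6)$.
They placed the bubble on top of the forward self-similar solution
\[
	\theta_A(x,t):=(t+1)^{-1}\Theta_A\Big(\frac{|x|}{\sqrt{t+1}}\Big),
\]
where $A\neq0$ and the profile solves
\begin{equation}\label{eq:profile}
	\Theta_A''+\Big(\frac5r+\frac r2\Big)\Theta_A'+\Theta_A+|\Theta_A|\Theta_A=0,
	\quad \Theta_A(0)=A,\quad \Theta_A'(0)=0.
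\end{equation}
By Haraux--Weissler \cite[Theorem 5]{HW82}, $\Theta_A$ exists for all $r\geq0$
and the limit $\ell_A:=\lim_{r\to\infty}r^2\Theta_A(r)$ exists and is finite.
The initial data in \cite{HTZ26} satisfy
\begin{equation}\label{eq:tail}
	\lim_{|x|\to\infty}|x|^2u_0(x)=\ell_A.
\end{equation}
Our purpose is to prove the main theorem of \cite{HTZ26} without gluing.

For nonnegative functions of $t$, the relations $f_1\lesssim f_2$ and $f_1\ll f_2$
mean that $f_1/f_2$ is bounded, respectively tends to $0$, as $t\to\infty$,
and $f_1\sim f_2$ means $f_1\lesssim f_2\lesssim f_1$.
We put $\langle y\rangle:=(1+|y|^2)^{1/2}$, and
$\mathbf 1_D$ is the indicator of $D$.
We fix a smooth cut-off $\eta:\R^6\to[0,1]$ that equals $1$ on $\{|x|\leq1\}$
and vanishes on $\{|x|\geq2\}$.

We prove the theorem in the following sharper form.

\begin{theorem}\label{thm:main}
Let $-1/10\leq A<2/5$ and $A\neq0$.
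There is $u_0\in L^\infty(\R^6)$, equal to $\Theta_A(|x|)$ for $|x|\geq2$
and hence satisfying \eqref{eq:tail}, for which \eqref{eq:SHE} has a
global radially symmetric solution
\begin{equation}\label{eq:form}
	u(x,t)=U_{\lambda(t)}(x)\,\eta\Big(\frac{x}{\sqrt t}\Big)+\theta_A(x,t)+v(x,t)
\end{equation}
with the following properties. For some constants $\lambda_*,C>0$
and all $x\in\R^6$, $t\geq1$,
\begin{align}
	\label{eq:mainlambda}
	&\big|t^{-\frac{5A}{4}}\lambda(t)-\lambda_*\big|\leq Ct^{\frac{5A}{4}-\frac12},\\
	\label{eq:mainv}
	&|v(x,t)|\leq\frac Ct\,\frac{\lambda(t)^2}{\lambda(t)^2+|x|^2}\,
	e^{-\frac{|x|^2}{16t}},\\
	\label{eq:mainrel}
	&|v(x,t)|\leq Ct^{\frac{5A}{4}-\frac12}
	\Big(U_{\lambda(t)}(x)\,\eta\Big(\frac{x}{\sqrt t}\Big)+|\theta_A(x,t)|\Big).
\end{align}
If $A>0$, then $u$ is positive.
If $A<0$, then $u(\cdot,t)$ changes sign for every $t\geq0$.
\end{theorem}

In particular $\|u(\cdot,t)\|_{\infty}\sim t^{-5A/2}$.
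So $u$ blows up in infinite time when $A<0$,
and decays more slowly than $t^{-1}$ when $A>0$.

\begin{remark}\label{rem:compare}
Given $1/2<a_1<a<1$, \cite[Theorem 1.1]{HTZ26} provides some $A_0\in(0,2/5)$ and,
for $|A|<A_0$, a radial solution \eqref{eq:form} with bounded data satisfying
\eqref{eq:tail}. This solution is nonnegative for $A>0$ and sign-changing for $A<0$,
its scale satisfies $\lambda\sim t^{5A/4}\ll\sqrt t$, and for $x\in\R^6$,
\begin{align}
	\label{eq:old1}
	&|v|\lesssim t^{-1}(\log(e+t))^{2(7-a)}\mathbf 1_{|x|\leq\sqrt t}
	+(\log(e+t))^{-2a_1}|x|^{-2}\mathbf 1_{|x|\geq\sqrt t},\\
	\label{eq:old2}
	&|v|\ll\big|U_{\lambda}\,\eta(x/\sqrt t)+\theta_A\big|.
\end{align}
Theorem \ref{thm:main} gives all of this with $A_0=1/10$.
Indeed, \eqref{eq:mainv} bounds $|v|$ both by $Ct^{-1}$ and by
$Ct^{-1+5A/2}|x|^{-2}$, which implies \eqref{eq:old1}.
For $A>0$ we have $\theta_A>0$,
and \eqref{eq:mainrel} gives \eqref{eq:old2} uniformly in $x$.
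For $A<0$, the right-hand side of \eqref{eq:old2} has zeros at every large time,
so we read \eqref{eq:old2} as a limit in $t$ for each $x$,
in accordance with the definition of $\ll$.
It holds because, for fixed $x$,
\[
	U_{\lambda(t)}(x)\gtrsim t^{\frac{5A}{2}}\gg t^{-1}\gtrsim|\theta_A|+|v|.
\]
By \eqref{eq:mainrel}, it is also uniform on the set where
the two leading terms differ in modulus by a factor of at least $2$.
If one admits $A=0$, with $\theta_0=0$, then $u=U$ is the required solution.
\end{remark}

The proof in \cite{HTZ26} splits $v$ into an inner and an outer part.
It uses the linear theory of \cite{CDM20,WZ25} on growing balls,
a series of heat kernel estimates, and two fixed point arguments.
We instead solve the Cauchy problem for a one-parameter family of data
and estimate $v$ as a whole.
An explicit supersolution controls $v$ by its values on $|x|\leq300\lambda$.
A Liouville lemma bounds these values.
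Since $v$ then has Gaussian decay, its equation can be tested against
the exact kernel of the linearized operator, which gives the law of $\lambda$.
The connectedness of an interval selects the initial datum.
Besides the existence of $\ell_A$, we quote only the classical description
of the spectrum of $\Delta+2U$ and standard parabolic theory \cite{Li96}.

The ansatz \eqref{eq:form} and the exponent $5A/4$ are due to \cite{HTZ26},
and each of our tools has antecedents.
Weighted estimates obtained from a barrier, a blow-up argument and
a Liouville lemma appear in the linear theory of
D\'avila--del Pino--Wei \cite{DPW20}; see also
\cite{PLMWZ20} and \cite[Appendix A]{WW21}.
Self-similar barriers with Gaussian decay are used in \cite[Section 4.1]{DMW21}.
Fixing the scale by a compactly supported test function and then
correcting the modulation equation is standard in the energy method
\cite{CMR17,JK26,KM25}.
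The shooting argument is of the kind used in \cite{BK94,MZ97}.
The simplification here comes from applying the blow-up argument
to the whole nonlinear remainder,
with an unknown multiple of the kernel left in the limit equation.
As a result, no linear problem has to be solved.

In Section \ref{sec:equation} we introduce the family of solutions
and the equation for the remainder.
Sections \ref{sec:outer} and \ref{sec:inner} estimate the remainder
away from the bubble and near it.
In Section \ref{sec:choice} we choose the parameter and
prove Theorem \ref{thm:main}.
Appendix \ref{sec:overview} records the order in which the estimates close.

\section{Equation for the remainder}\label{sec:equation}
We fix $A$ as in Theorem \ref{thm:main} and put
$\alpha:=5A/4<1/2$ and $f(u):=|u|u$.
We start the flow at $t=1$ and shift time at the very end, so we use
\[
	\theta(x,t):=\theta_A(x,t-1)=t^{-1}\Theta_A(|x|/\sqrt t).
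\]
We take $\eta$ radial; the last step of Section \ref{sec:choice} shows that
this is no restriction.
The constants $C,c>0$, including those implicit in $O(\cdot)$,
depend only on $A$ and on the fixed functions $\eta$ and $\zeta$ (chosen below).
The notation $\delta\ll1$ means that $\delta>0$ is smaller than
a constant of the same kind.
Integrals with no indicated domain are over $y\in\R^6$.

\begin{lemma}\label{lem:profile}
For $r\geq0$ we have $e^{-r^2/4}\leq\Theta_A(r)/A\leq1$ and
$|\Theta_A(r)|\geq c(1+r^2)^{-1}$.
In particular, $\theta$ has the sign of $A$ and
$c(t+|x|^2)^{-1}\leq|\theta|\leq|A|t^{-1}$.
\end{lemma}

\begin{proof}
Since $\Theta_{-A}=-\Theta_A$, we may assume $0<A<2/5$.
Write $\Theta=\Theta_A$ and $Q:=r^5(2\Theta'+r\Theta)$.
On the maximal interval $(0,r_0)$ where $\Theta>0$, equation \eqref{eq:profile} gives
\[
	(r^5e^{r^2/4}\Theta')'=-r^5e^{r^2/4}(1+\Theta)\Theta,
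	\quad Q'=2r^5(2-\Theta)\Theta.
\]
The first identity shows that $\Theta'<0$, so $\Theta\leq A$.
The second then shows that $Q>0$, that is, $e^{r^2/4}\Theta$ increases.
Hence $\Theta\geq Ae^{-r^2/4}$ and $r_0=\infty$.
Since $Q\leq r^6\Theta$, we also have $Q'\geq2(2-\Theta)Q/r$.
As $\Theta=O(r^{-2})$, integration gives $Q\geq cr^4$ for $r\geq1$,
and so $\Theta\geq cr^{-2}$ there.
\end{proof}

Let $L:=\Delta+2U$. The function
\[
	Z:=2U+y\cdot\nabla U=\frac{2(1-q)}{(1+q)^3},\quad q:=\frac{|y|^2}{24},
\]
satisfies $LZ=0$ and $|Z|\leq2U$.
It is positive for $|y|\leq2$, so $\int Z\eta>0$.
By ODE uniqueness, every smooth radial solution of $L\Phi=0$ is a multiple of $Z$.
The operator $L$ is self-adjoint on $L^2(\R^6)$, and its spectrum in $(0,\infty)$
consists of one simple eigenvalue $\gamma_0$.
The eigenfunction $Z_0$ is positive and radial,
and $Z_0$, $\nabla Z_0$ decay exponentially;
see \cite{CDM20} or \cite[Theorem A.1]{WW21}.
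We normalize it by $\int UZ_0=1$, and we note that $\int ZZ_0=0$.
For radial integrands $dy=\kappa q^2dq$ with a constant $\kappa>0$,
and the beta integral gives $\int UZ=-\kappa/3$ and $\int Z^2=8\kappa/15$. Thus
\begin{equation}\label{eq:alpha}
	2A\int UZ=-\alpha\int Z^2.
\end{equation}

We next define the family of solutions.
Put $b_0:=2/\gamma_0$, and fix a radial $\zeta\in C_0^\infty(\{2<|y|<4\})$
with $\int\zeta Z_0=1$.
For $\delta\ll1$ and $|\beta|\leq b_0$, let $u=u_\beta$ be the maximal
classical solution of $\partial_tu=\Delta u+f(u)$,
bounded on compact time intervals, with
\begin{equation}\label{eq:data}
	u(x,1)=\eta(x)U_\delta(x)+\Theta_A(|x|)+\beta\zeta(x/\delta).
\end{equation}
It is radial, of class $C^{2,1}$ up to $t=1$,
and continuous in $(t,\beta)$ with values in $L^\infty(\R^6)$.
It can be continued as long as it stays bounded.

Given a scale $\lambda(t)$, we write
\begin{equation}\label{eq:ansatz}
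	u=W+\theta+v,\quad W:=\chi U_\lambda,\quad \chi:=\eta(x/\sqrt t),
\end{equation}
and we introduce
\[
	\phi(y,t):=t\,v(\lambda y,t),\quad
	\eps:=\frac{\lambda}{\sqrt t},\quad
	m:=\frac{t\dot\lambda}{\lambda},\quad
	b:=\int\phi Z_0.
\]
In the variable $y=x/\lambda$ we have $\chi=\eta(\eps y)$.
We choose the scale so that
\begin{equation}\label{eq:orth}
	\lambda(1)=\delta,\quad \int\phi(y,t)\eta(y)\,dy=0.
\end{equation}
To do so, let
\[
	G(\lambda,t):=\lambda^{-4}\int_{\R^6}(u-\theta)(x,t)\,\eta(x/\lambda)\,dx-\int U\eta.
\]
For $2\lambda<\sqrt t$, a change of variables and an integration by parts give
\begin{equation}\label{eq:G}
	G=\eps^2\int\phi\eta,\quad
	\lambda\,\partial_\lambda G=\int Z\eta-\eps^2\int\phi\,(4\eta+y\cdot\nabla\eta).
\end{equation}
At $(\lambda,t)=(\delta,1)$ we have $\phi=\beta\zeta$,
so $G=0$, $\partial_\lambda G>0$ and $b=\beta$.
Let $\lambda(t)$ be the maximal solution of
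$\dot\lambda=-\partial_tG/\partial_\lambda G$, $\lambda(1)=\delta$,
in the set where $\partial_\lambda G>0$ and $0<2\lambda<\sqrt t$.
Then \eqref{eq:orth} holds.
By the equations for $u$ and $\theta$, the functions $G$, $\partial_tG$ and their
$\lambda$-derivatives are continuous in $(\lambda,t,\beta)$.
Hence $\lambda$, $b$ and $\|\phi(\cdot,t)\|_\infty$ are continuous in $(t,\beta)$.

We say that $u_\beta$ is \emph{trapped on} $[1,T]$ if $u$ and $\lambda$
exist on $[1,T]$ and satisfy there
\begin{equation}\label{eq:trap}
	\frac12\leq\frac{\lambda(t)}{\delta t^{\alpha}}\leq2,\qquad
	\|\phi(\cdot,t)\|_\infty\leq\delta^{-\frac12},\qquad
	|b(t)|\leq b_0.
\end{equation}
Every $u_\beta$ is trapped for $T=1$. For a trapped solution,
\begin{equation}\label{eq:small}
	\eps\leq2\delta t^{\alpha-\frac12}\leq2\delta,\quad
	\eps^2\|\phi(\cdot,t)\|_\infty\leq4\delta^{\frac32}.
\end{equation}

It remains to write down the equations. Put $g:=\theta+v$ and
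$Z_\lambda:=\lambda^{-2}Z(x/\lambda)$.
Since $\Delta U_\lambda=-U_\lambda^2$ and
$\partial_tU_\lambda=-mt^{-1}Z_\lambda$, we obtain
\begin{equation}\label{eq:v}
	\partial_tv-\Delta v=\frac mt\chi Z_\lambda+2Wg+f(g)-f(\theta)+N+E,
\end{equation}
where
\[
\begin{aligned}
	N&:=f(W+g)-W^2-2Wg-f(g),\\
	E&:=(\chi^2-\chi)U_\lambda^2+2\nabla\chi\cdot\nabla U_\lambda
	+(\Delta\chi-\partial_t\chi)U_\lambda.
\end{aligned}
\]
The term $N$ equals $0$ for $g\geq0$, $2g^2$ for $-W\leq g\leq0$,
and $4W|g|-2W^2$ for $g\leq-W$.
Using also $|x|^2U_\lambda\leq C$ and $|x||\nabla U_\lambda|\leq4U_\lambda$, we get
\begin{equation}\label{eq:NE}
\begin{gathered}
	|N|\leq4|g|\min\{W,|g|\},\quad
	|E|\leq Ct^{-1}U_\lambda\mathbf 1_{\sqrt t\leq|x|\leq2\sqrt t},\\
	|f(g)-f(\theta)|\leq2|\theta||v|+v^2.
\end{gathered}
\end{equation}
In the variable $y$, equation \eqref{eq:v} becomes
\begin{equation}\label{eq:phi}
	\lambda^2\partial_t\phi=L\phi+m(\chi Z+\eps^2y\cdot\nabla\phi)+2AU+h,
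\end{equation}
with
\[
	h:=2(\chi-1)U\phi+2U\big(\chi\Theta_A(\eps|y|)-A\big)+\eps^2\phi
	+\lambda^2t\big(f(g)-f(\theta)+N+E\big).
\]
Therefore, for every $\psi\in C_0^\infty(\R^6)$,
\begin{equation}\label{eq:test}
	\lambda^2\frac{d}{dt}\int\phi\psi
	=\int\phi L\psi+\int(m\chi Z+2AU+h)\psi
	-\eps^2m\int\phi\operatorname{div}(y\psi).
\end{equation}

\begin{lemma}\label{lem:h}
Let $u_\beta$ be trapped on $[1,T]$, and put $K:=1+\|\phi(\cdot,t)\|_\infty$. Then
\[
	|h|\leq CK^2\min\{U,\eps^2\}+CK\eps^2|\phi|
	\quad\mbox{ on }\R^6\times[1,T].
\]
In particular, $|h|\leq C\delta$.
\end{lemma}

\begin{proof}
The terms $(\chi-1)U\phi$ and $\lambda^2tE$ are bounded by $CKU$ and
are supported in $|y|\geq1/\eps$, where $U\leq C\eps^4$.
Lemma \ref{lem:profile} gives
$|\chi\Theta_A(\eps|y|)-A|\leq C\min\{1,\eps^2|y|^2\}$, and $|y|^2U\leq C$.
Finally, $|\theta|+|v|\leq K/t$, so \eqref{eq:NE} gives
$\lambda^2t|N|\leq4K^2\min\{U,\eps^2\}$ and
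$\lambda^2t|f(g)-f(\theta)|\leq2K\eps^2|\phi|$.
The last assertion follows from $K\leq2\delta^{-1/2}$ and $\eps\leq2\delta$.
\end{proof}

\section{Outer estimate}\label{sec:outer}
Fix $R:=300$. For a solution trapped on $[1,T]$, set
\[
	M:=1+\max\{|\phi(y,t)|;\ |y|\leq R,\ 1\leq t\leq T\}\leq2\delta^{-\frac12}.
\]
In this section we show that this number controls both
the speed of the scale and the whole remainder.

\begin{proposition}\label{pro:outer}
Let $\delta\ll1$ and let $u_\beta$ be trapped on $[1,T]$. Then
\[
	|m(t)|\leq CM,\quad
	|\phi(y,t)|\leq CM\langle y\rangle^{-2}e^{-\frac{\eps^2|y|^2}{8}}
	\quad\mbox{ for }y\in\R^6,\ 1\leq t\leq T.
\]
\end{proposition}

The proof rests on the following supersolution.

\begin{lemma}\label{lem:barrier}
The function $\omega(x,t):=\delta^2t^{2\alpha-1}|x|^{-2}e^{-|x|^2/(8t)}$ satisfies
\[
	\Big(\partial_t-\Delta-\frac{2|A|}{t}\Big)\omega\geq\frac{\omega}{5|x|^2}
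	\quad\mbox{ for }x\neq0,\ t>0.
\]
\end{lemma}

\begin{proof}
With $r=|x|$, we compute
\[
	\frac{\partial_t\omega}{\omega}=\frac{2\alpha-1}{t}+\frac{r^2}{8t^2},\quad
	\frac{\Delta\omega}{\omega}=-\frac4{r^2}-\frac1{2t}+\frac{r^2}{16t^2}.
\]
Let $D:=4/r^2+r^2/(16t^2)$, so that $D\geq1/t$.
Since $A\geq-1/10$, we have $2\alpha-2|A|-1/2\geq-19/20$.
The left-hand side in the lemma is therefore
\[
	\Big(D+\frac{2\alpha-2|A|-1/2}{t}\Big)\omega
	\geq\frac{D}{20}\,\omega\geq\frac{\omega}{5r^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:outer}]
Taking $\psi=\eta$ in \eqref{eq:test} and using \eqref{eq:orth}, we find
\[
	m\Big(\int Z\eta-\eps^2\int\phi\operatorname{div}(y\eta)\Big)
	=-\int\phi L\eta-\int(2AU+h)\eta.
\]
By \eqref{eq:small} and Lemma \ref{lem:h}, this gives $|m|\leq CM$.

The bound for $\phi$ is clear when $|y|\leq R$.
Let $\Omega:=\{(x,t);\ |x|>R\lambda(t),\ 1<t\leq T\}$. In $\Omega$ we have
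\[
	6W\leq\frac{6\cdot576\,\lambda^2}{|x|^4}\leq\frac1{20|x|^2},\quad
	t^{-1}U_\lambda\mathbf 1_{|x|\leq2\sqrt t}\leq\frac{C\omega}{|x|^2},
\]
the second inequality by the first condition in \eqref{eq:trap}.
Since $|2Wg+N|\leq6W(|\theta|+|v|)$, it follows from \eqref{eq:v},
\eqref{eq:NE} and $|m|\leq CM$ that
\[
	|\partial_tv-\Delta v|\leq V|v|+v^2+\frac{C_1M\omega}{|x|^2}
	\quad\mbox{ in }\Omega,\qquad
	V:=\frac{2|A|}{t}+\frac1{20|x|^2},
\]
with a constant $C_1$.
Put $C_2:=\max\{10C_1,8R^2\}$ and $\bar v:=C_2M\omega$.
For $\delta\ll1$ we have $|x|^2\bar v\leq2C_2\delta^{3/2}\leq1/20$.
Hence Lemma \ref{lem:barrier} gives
\[
	\partial_t\bar v-\Delta\bar v\geq V\bar v+\frac{3\bar v}{20|x|^2}
	\geq V\bar v+\bar v^2+\frac{C_1M\omega}{|x|^2}
	\quad\mbox{ in }\Omega.
\]
On $|x|=R\lambda(t)$ we have $|v|\leq M/t$ and $\omega\geq1/(8R^2t)$,
so $|v|\leq\bar v$.
At $t=1$ we have $v=0$ for $|x|\geq R\delta$.
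Thus each of the bounded functions $w=\pm v-\bar v$ is nonpositive
on the parabolic boundary of $\Omega$ and satisfies
\[
	\partial_tw-\Delta w\leq(V+|v|+\bar v)w\quad\mbox{ where }w>0.
\]
The coefficient is bounded in $\Omega$, so the maximum principle gives $|v|\leq\bar v$.
By \eqref{eq:trap}, this is the required bound for $|y|>R$.
\end{proof}

\section{Inner estimate}\label{sec:inner}
We now bound $M$ independently of $\delta$, $\beta$ and $T$.

\begin{proposition}\label{pro:inner}
There is a constant $C$ such that $M\leq C$ whenever
$\delta\ll1$ and $u_\beta$ is trapped on $[1,T]$.
\end{proposition}

We use the following Liouville lemma.
The unknown coefficient $\mu$ in it will come from $m$,
about which we know only a bound so far.

\begin{lemma}\label{lem:liouville}
Let $\mu\in L^\infty(-\infty,0)$, and let $\Phi\in C(\R^6\times(-\infty,0])$
be a radial distributional solution of $\partial_s\Phi=L\Phi+\mu(s)Z$. Suppose that
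\[
	\sup_{y,s}\langle y\rangle^{2}|\Phi(y,s)|<\infty,\qquad
	\int\Phi\eta=\int\Phi Z_0=0\quad\mbox{ for all }s\leq0.
\]
Then $\Phi\equiv0$.
\end{lemma}

\begin{proof}
In this proof $C$ may depend on $\Phi$ and $\mu$. For $s_0<0$, the function
\[
	\tilde\Phi(y,s):=\Phi(y,s)-Z(y)\int_{s_0}^s\mu(\sigma)\,d\sigma
\]
solves $\partial_s\tilde\Phi=L\tilde\Phi$, and so it is smooth for $s<0$.
Given $y_0$, put $\rho:=\langle y_0\rangle/2$.
On the cylinder $\{|y-y_0|<\rho,\ s_0-\rho^2<s\leq s_0\}$ we have
$|\tilde\Phi|\leq C\rho^{-2}$, because $|Z|\leq C\rho^{-4}$ there.
We also have $\rho^2U+\rho^3|\nabla U|\leq C$ on this cylinder.
Since $\tilde\Phi=\Phi$ at $s=s_0$, the rescaled interior Schauder estimate gives
\[
	|\nabla^k\Phi(y_0,s_0)|\leq C\langle y_0\rangle^{-2-k},\quad k=1,2,
\]
with $C$ independent of $(y_0,s_0)$.

It follows that $\Psi:=L\Phi=L\tilde\Phi$ solves $\partial_s\Psi=L\Psi$ and satisfies
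$|\Psi|\leq C\langle y\rangle^{-4}$.
In particular $\Psi(s)$ is bounded in $L^2(\R^6)$ for $s<0$, and
$\Psi(s)=e^{\tau L}\Psi(s-\tau)$ for $\tau>0$ by the uniqueness of bounded solutions.
Integration by parts gives
\[
	\int\Psi Z=\int\Phi LZ=0,\quad \int\Psi Z_0=\gamma_0\int\Phi Z_0=0;
\]
in the first identity the boundary terms on $|y|=r$ are $O(r^{-2})$.
On the radial $L^2$ functions orthogonal to $Z$ and $Z_0$,
the operator $L$ is nonpositive and injective.
By the spectral theorem, $e^{\tau L}\to0$ strongly on this subspace. Therefore
\[
	\|\Psi(s)\|_{L^2}^2=\big(\Psi(s-\tau),e^{\tau L}\Psi(s)\big)_{L^2}\to0
	\quad\mbox{ as }\tau\to\infty.
\]
Thus $L\Phi(\cdot,s)=0$, and $\Phi(\cdot,s)$ is a multiple of $Z$.
Since $\int\Phi\eta=0$ and $\int Z\eta>0$, it vanishes for $s<0$,
and by continuity for $s=0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:inner}]
Suppose that the assertion fails.
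Then there are $\delta_j\to0$, $\beta_j$ and $T_j$ such that the
corresponding solutions are trapped on $[1,T_j]$ and $M_j\to\infty$.
Choose $|y_j|\leq R$ and $t_j\in[1,T_j]$ with $|\phi_j(y_j,t_j)|=M_j-1$, and define
\[
	\Phi_j(y,s):=\frac{\phi_j(y,t)}{M_j},\quad
	s:=-\int_t^{t_j}\frac{dt'}{\lambda_j(t')^2},\quad 1\leq t\leq t_j.
\]
Let $s_j\leq0$ correspond to $t=1$.
For $s<s_j$ we extend $\Phi_j$ by its initial value $\beta_j\zeta/M_j$.
Then $\Phi_j$ is continuous and piecewise $C^{2,1}$ on $\R^6\times(-\infty,0]$, and
\[
	\partial_s\Phi_j=L\Phi_j+\mu_j(s)Z+d_j(s)\,y\cdot\nabla\Phi_j+e_j.
\]
Here $\mu_j=d_j=0$ and $e_j=-\beta_jL\zeta/M_j$ for $s<s_j$,
while for $s>s_j$ equation \eqref{eq:phi} gives
\[
	\mu_j=\frac{m_j}{M_j},\quad d_j=\eps_j^2m_j,\quad
	e_j=\frac{2AU+h_j+m_j(\chi-1)Z}{M_j}.
\]
By Proposition \ref{pro:outer}, Lemma \ref{lem:h} and \eqref{eq:small},
\[
	|\Phi_j|\leq C\langle y\rangle^{-2},\quad |\mu_j|\leq C,\quad
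	|d_j|\leq C\delta_j^{\frac32},\quad |e_j|\leq C(M_j^{-1}+\delta_j^4).
\]
The interior $W^{2,1}_p$ estimates show that $\Phi_j$ is uniformly H\"older continuous
on compact subsets of $\R^6\times(-\infty,0]$.
Along a subsequence, $\Phi_j\to\Phi$ uniformly on these sets,
$\mu_j\to\mu$ weakly-$*$ in $L^\infty$, and $y_j\to y_\infty$.
The limit is radial, solves $\partial_s\Phi=L\Phi+\mu Z$, and satisfies
$|\Phi|\leq C\langle y\rangle^{-2}$.
Since $\int\Phi_j\eta=0$ and $|\int\Phi_jZ_0|\leq b_0/M_j$,
both orthogonality conditions of Lemma \ref{lem:liouville} hold.
Hence $\Phi\equiv0$, which contradicts $|\Phi(y_\infty,0)|=1$.
\end{proof}

\section{Choice of the parameter}\label{sec:choice}
In this section we select $\beta$ and then deduce Theorem \ref{thm:main}.

\begin{proposition}\label{pro:shoot}
For each $\delta\ll1$ there is $\beta\in(-b_0,b_0)$ such that
$u_\beta$ is trapped on $[1,T]$ for every $T\geq1$.
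\end{proposition}

We first determine the motion of $\lambda$ and $b$.

\begin{lemma}\label{lem:mod}
Let $\delta\ll1$ and let $u_\beta$ be trapped on $[1,T]$. Then
\begin{equation}\label{eq:law}
	\Big|\log\frac{\lambda(t')}{(t')^{\alpha}}-\log\frac{\lambda(t)}{t^{\alpha}}\Big|
	\leq C\delta t^{\alpha-\frac12}
	\quad\mbox{ for }1\leq t\leq t'\leq T.
\end{equation}
Moreover, $b\dot b>0$ at every time in $[1,T]$ at which $|b|=b_0$.
\end{lemma}

\begin{proof}
Propositions \ref{pro:outer} and \ref{pro:inner} give $|m|\leq C$ and
$|\phi|\leq C\langle y\rangle^{-2}e^{-\eps^2|y|^2/8}$.
The function $\eps^2\langle y\rangle^2e^{-\eps^2|y|^2/8}$ is bounded,
so together with Lemma \ref{lem:h} we obtain
\[
	\eps^2|\phi|+|h|+|(1-\chi)Z|\leq C\min\{U,\eps^2\}.
\]
Splitting the integral at $|y|=\eps^{-1/2}$, we see that
$\int U\min\{U,\eps^2\}\leq C\eps$.

Let $\psi$ be $Z$ or $Z_0$, so that $|\psi|+|y||\nabla\psi|\leq CU$.
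By the above bounds, \eqref{eq:test} holds for this $\psi$:
apply it to $\psi\,\eta(\cdot/\rho)$, integrate in time and let $\rho\to\infty$.
(All three conditions in \eqref{eq:trap} are closed, so for $T=1$, or at $t=T$,
the derivative is understood as one-sided; for $\psi=Z_0$ the identity only needs
$\phi$ to be bounded, and holds as long as $u$ and $\lambda$ exist.)
We conclude that
\begin{equation}\label{eq:test2}
	\lambda^2\frac{d}{dt}\int\phi\psi=\int\phi L\psi+\int(mZ+2AU)\psi+O(\eps),
	\qquad \eps^2\int\phi\psi=O(\eps).
\end{equation}

For $\psi=Z_0$, this reads $\lambda^2\dot b=\gamma_0b+2A+O(\delta)$.
Since $\gamma_0b_0=2$ and $2|A|<1$, the assertion about $b$ follows.

For $\psi=Z$, put $I:=\int\phi Z$.
By \eqref{eq:alpha} and \eqref{eq:test2},
$\lambda^2\dot I=(m-\alpha)\int Z^2+O(\eps)$ and $\eps^2I=O(\eps)$. Hence
\[
	\frac{d}{dt}(\eps^2I)=\frac{\lambda^2\dot I}{t}+\frac{2m-1}{t}\,\eps^2I
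	=\Big(\int Z^2\Big)\frac{d}{dt}\log\frac{\lambda}{t^\alpha}+O\Big(\frac\eps t\Big).
\]
Integrating from $t$ to $t'$ and using \eqref{eq:small} and $\alpha<1/2$,
we obtain \eqref{eq:law}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:shoot}]
For $\delta\ll1$, a trapped solution satisfies the first two conditions
of \eqref{eq:trap} with strict inequalities.
For the first this follows from \eqref{eq:law} with $t=1$,
and for the second from Propositions \ref{pro:outer} and \ref{pro:inner}.

Let $T_\beta$ be the supremum of those $T$ for which $u_\beta$ is trapped on $[1,T]$,
and suppose that $T_\beta<\infty$.
On $[1,T_\beta)$ the solution is bounded, and by \eqref{eq:G}, \eqref{eq:trap} and
\eqref{eq:small} the curve $(\lambda(t),t)$ stays in a compact subset of
the domain of its ODE.
So $u$ and $\lambda$ continue beyond $T_\beta$, and $u_\beta$ is trapped on $[1,T_\beta]$.
As the first two conditions are strict, we must have $|b(T_\beta)|=b_0$.
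By Lemma \ref{lem:mod}, $|b|<b_0$ on $[1,T_\beta)$,
and $|b|>b_0$ immediately after $T_\beta$.

Consider the disjoint sets
\[
	J_\pm:=\{\beta\in[-b_0,b_0];\ T_\beta<\infty,\ b(T_\beta)=\pm b_0\}.
\]
Since $b(1)=\beta$, Lemma \ref{lem:mod} shows that $\pm b_0\in J_\pm$.
Let $\beta\in J_+$. For $T'$ slightly larger than $T_\beta$ we have $b(T')>b_0$,
while on $[1,T']$ we have $b>-b_0$ and the first two conditions
of \eqref{eq:trap} are strict.
By continuous dependence, the same is true for all nearby parameters,
which therefore belong to $J_+$.
Thus $J_+$ is relatively open in $[-b_0,b_0]$, and likewise $J_-$.
An interval is connected, so some $\beta$ lies in neither set.
For this $\beta$ we have $T_\beta=\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\delta\ll1$ and let $u=u_\beta$ be given by Proposition \ref{pro:shoot}.
It is global and radial. By \eqref{eq:law}, there is $\lambda_*>0$ with
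$t^{-\alpha}\lambda(t)=\lambda_*+O(t^{\alpha-1/2})$.
By Propositions \ref{pro:outer} and \ref{pro:inner},
\begin{equation}\label{eq:final}
	|v(x,t)|\leq\frac Ct\,\frac{\lambda^2}{\lambda^2+|x|^2}\,e^{-\frac{|x|^2}{8t}}
	\quad\mbox{ for }x\in\R^6,\ t\geq1.
\end{equation}
For any $0<\lambda\leq\sqrt t$ we have
\begin{equation}\label{eq:amgm}
	\frac1t\,\frac{\lambda^2}{\lambda^2+|x|^2}
	\leq\frac{2\lambda}{\sqrt t}
	\Big(U_\lambda(x)\mathbf 1_{|x|\leq\sqrt t}+\frac1{t+|x|^2}\Big).
\end{equation}
This is immediate for $|x|\geq\sqrt t$.
For $|x|\leq\sqrt t$ it follows from $U_\lambda\geq\lambda^2(\lambda^2+|x|^2)^{-2}$
and the inequality of arithmetic and geometric means.

By \eqref{eq:final}, \eqref{eq:amgm} and Lemma \ref{lem:profile}, for $\delta\ll1$,
\[
	|v|\leq C\eps(W+|\theta|)\leq\tfrac12(W+|\theta|)
	\quad\mbox{ on }\R^6\times[1,\infty).
\]
If $A>0$, this gives $u\geq(W+\theta)/2>0$.
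If $A<0$, it gives $u<0$ for $|x|\geq2\sqrt t$, where $W=0$, and
$u(0,t)\geq(2\lambda^2)^{-1}-3|A|/(2t)>0$.

Finally we shift time. The function $u(x,t+1)$ solves \eqref{eq:SHE},
and its initial value \eqref{eq:data} equals $\Theta_A(|x|)$ for $|x|\geq2$.
It has the form \eqref{eq:form} with scale $\lambda(t+1)$ and remainder
\[
	v(x,t+1)+U_{\lambda(t+1)}(x)\Big[\chi(x,t+1)-\eta\Big(\frac{x}{\sqrt t}\Big)\Big].
\]
In this formula $\eta$ may be any cut-off as in the Introduction, radial or not.
Let $t\geq1$. The bracket vanishes unless $\sqrt t\leq|x|\leq3\sqrt t$,
and there $U_\lambda\leq576\lambda^2|x|^{-4}$ is bounded by
the right-hand side of \eqref{eq:mainv}.
Since $t+1\leq2t$, \eqref{eq:final} now gives \eqref{eq:mainv}.
Estimate \eqref{eq:mainlambda} holds because
$(1+1/t)^\alpha=1+O(t^{-1})$ and $t^{-1}\leq t^{\alpha-1/2}$.
Estimate \eqref{eq:mainrel} follows from \eqref{eq:mainv}, \eqref{eq:amgm}
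and Lemma \ref{lem:profile}.
\end{proof}

\appendix
\section{Overview of the construction}\label{sec:overview}
The constants $R=300$ and $b_0=2/\gamma_0$ are absolute.
Once $A$ is given, we choose $\delta$ small and then choose $\beta$.
The three conditions in \eqref{eq:trap} are handled in the following order.
\begin{itemize}
\item
The identity \eqref{eq:test} with $\psi=\eta$, followed by the barrier $\omega$,
bounds $m$ and $\phi$ in terms of $M$.
This is the only step that needs $A\geq-1/10$, a bound we have not optimized.
\item
The Liouville lemma bounds $M$, which improves the second condition.
\item
The identity \eqref{eq:test} with $\psi=Z$ improves the first condition.
\item
The identity \eqref{eq:test} with $\psi=Z_0$ shows that $b$
can leave $[-b_0,b_0]$ only transversally.
Shooting in $\beta$ then keeps the third condition for all time.
\end{itemize}
The assumption $A<2/5$ is exactly what makes $t^{5A/4}\ll\sqrt t$.

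\end{document}
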